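\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\one}{{\bf 1}}
\begin{document}

\begin{center}
{\large\bf Low-$p_T$ and high-$p_T$ gluon spectra from one kinetic equation:\\
a proof of additivity and a law for the crossover}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how a power-law minijet spectrum separates into a thermal and a hard component in a gluon plasma. The framework is linearized kinetic theory with LPM splitting and merging, Bose statistics, and small-angle elastic scattering with recoil. We show that the collision operator for the energy distribution has a positive kernel. Its propagator is thus a normalized quenching weight which includes finite kinematics and thermalization. Using positivity, we prove that the spectrum is the sum of a thermal term and an explicit hard term, with a pointwise error bound for all momenta and path lengths. No separation scale is introduced, and the effective temperature may vary along the path. At large opacity $S$ the relative error of the sum vanishes uniformly in momentum. The crossover momentum is determined including its constant term. It grows only as $\ln S$, and the crossover has a universal shape whose width is set by the effective temperature. The results are for partons; hadronization is not derived.
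\end{abstract}

\section{Introduction}

Transverse momentum spectra in central $A$+$A$ collisions are nearly exponential at low $p_T$ and follow a suppressed power law at high $p_T$. Both parts can be traced to the same primary minijets, but they are usually computed in different ways. This leaves three questions about the region where they meet.

\paragraph{The crossover.}
First, where is this region, and how wide is it? Eskola, Honkanen, Niemi, Ruuskanen and R\"as\"anen \cite{EHNRR} computed the soft spectrum from pQCD+saturation initial conditions \cite{EKRT} and hydrodynamics, and the hard one from pQCD with energy losses. They found a narrow crossover, at $3\dots4$~GeV at RHIC and $5\dots6$~GeV at the LHC.

\paragraph{Double counting.}
Second, may the two components be added? Ref.~\cite{EHNRR} argued that they may, since they are fed by different ranges of parton momentum. The argument gives no error bound, and it leaves room for a third contribution from partly thermalized partons.

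\paragraph{Finite kinematics.}
Third, how should energy loss be treated when it is comparable to the parton energy? Eikonal quenching weights \cite{BDMS,SW} then lose their normalization. This caused the wide uncertainty band of the hard LHC spectrum in \cite{EHNRR}.

\paragraph{In this paper}
we answer these questions for gluons in linearized kinetic theory. The positivity of the collision kernel, Eq.~(\ref{W}), settles the third. Our main result, Eq.~(\ref{main}), settles the second, and it leads to the crossover law (\ref{cross}). To our knowledge all three statements are new.

Section~\ref{sec:ini} reviews earlier work and specifies the initial state. Section~\ref{sec:kin} defines the kinetic equation and establishes positivity. The hard component is constructed in Sec.~\ref{sec:hard}. Section~\ref{sec:res} contains the main result, its proof and its consequences, and Sec.~\ref{sec:disc} discusses its limits.

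\section{Initial state for the kinetic evolution}\label{sec:ini}

\subsection{A brief review of soft--hard matching}

\subsubsection{Models with a separation scale}

The pQCD+saturation approach now includes viscous flow and event-by-event minijets \cite{NEP,MCEKRT}. Hydrodynamics has been combined with quenched jets \cite{HN}, with coalescence \cite{Zhao}, and with minijets that feed the fluid \cite{PSJG}. The matching calculations divide the partons at a chosen momentum, and double counting still limits that choice \cite{Banerjee}.

\subsubsection{The medium-induced cascade}

Rate equations conserve energy in each splitting \cite{BMSS,JM}. Blaizot, Iancu and Mehtar-Tani \cite{BIM} solved the cascade for a simplified kernel and found the turbulent energy spectrum $p^{-1/2}$. Their equation has no equilibrium state, so it contains no thermal component. The meeting of a cascade with a thermal spectrum is also studied in wave turbulence \cite{IF}.

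\subsubsection{Kinetic theory with detailed balance}

The effective kinetic theory of Ref.~\cite{AMY} covers both ends of the spectrum. Minijet thermalization has been studied in a simplified version \cite{IW} and numerically in the linearized theory \cite{SS,MSS,Bog}. Recently Soudi and Takacs \cite{ST} reproduced the linearized equation with a parton shower, in which merging and recoil generate particles of negative weight. These works follow a single initial parton and give no pointwise bounds. We use the gluon sector of the equation of Schlichting and Soudi \cite{SS}, with the deep-LPM splitting rate.

\subsection{Minijet spectrum and background}

We follow gluons along a straight ray $\ell^\mu=(1,\hat{\bf p})$ through a plasma with given temperature $T$, flow $u^\mu$ and transport coefficient $\hat q$. Collinear momenta share one Doppler factor. The background therefore enters the radiative processes through an effective temperature $\theta$ and an opacity $s$,
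\begin{equation}
\theta=\frac{T}{u\cdot\ell},\qquad
ds=\bar\alpha\sqrt{\hat q\,(u\cdot\ell)}\;dt,\qquad \bar\alpha=\frac{\alpha_sN_c}{\pi}.
\end{equation}
The ray leaves the plasma at $s=S$. Energies are measured in GeV and $s$ in GeV$^{1/2}$. The strength of elastic scattering is a continuous function $\kappa(s)$, equal to $\sqrt{\hat q}/4\bar\alpha$ in a plasma at rest. We assume that $\theta$ is continuously differentiable and that
\begin{equation}\label{bg}
0<\theta_-\le\theta(s)\le\theta_+,\qquad |\theta'(s)|\le\frac{C_\theta}{1+s},\qquad 0\le\kappa(s)\le\kappa_+ .
\end{equation}
This covers power-law cooling between fixed temperatures, and also the limit $S\to\infty$ with a fixed smooth profile $\theta(s/S)$.

Write the occupation number as $f=n_p+\delta f$, with $n_p=(e^{p/\theta}-1)^{-1}$. Up to a constant factor, the minijet energy distribution is $D(p,s)=p^3\delta f$. Fix a smooth nondecreasing function $\chi(p)$ which is 0 for $p\le1$ and 1 for $p\ge2$. The initial spectrum $D_0\ge0$ is assumed to satisfy
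\begin{equation}\label{ini}
|D_0-A\chi p^{-1-a}|\le C_0\left(\chi p^{-3/2-a}+p^2\one_{p\le2}\right),\qquad A>0,\quad a>0 .
\end{equation}
This corresponds to an invariant yield falling as $p_T^{-a-3}$, and it allows a saturation cut-off. The total minijet energy is $E=\int D_0\,dp$.

Below, $C$ and $c$ denote positive constants which may depend on the parameters in (\ref{bg}) and (\ref{ini}). They never depend on $p$, $s$, $S$ or the regulator $\eta$ introduced in Sec.~\ref{sec:reg}.

\section{From minijets to thermal matter}\label{sec:kin}

\subsection{The kinetic framework}

The kinetic equation is
\begin{align}
p^2\partial_sf_p={}&\int_0^\infty dk\,\gamma(p,k)\left[f_{p+k}(1+f_p+f_k)-f_pf_k\right]\nonumber\\
&-\int_0^{p/2}dk\,\gamma(k,p-k)\left[f_p(1+f_k+f_{p-k})-f_kf_{p-k}\right]\nonumber\\
&+\kappa\,\partial_p\left[p^2\left(\partial_pf_p+f_p(1+f_p)/T_*\right)\right],\label{kin}
\end{align}
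where energy conservation fixes $T_*$. The splitting kernel is
\begin{equation}\label{gamma}
\gamma(k,q)=kq(k+q)\,G(y),\qquad y(k,q)=\frac1k+\frac1q-\frac1{k+q},\qquad G(y)=y^{5/2}.
\end{equation}
This is the full deep-LPM $g\leftrightarrow gg$ kernel, since
\begin{equation}
\gamma(zp,(1-z)p)=\sqrt p\,K(z),\qquad K(z)=\frac{(1-z+z^2)^{5/2}}{[z(1-z)]^{3/2}} .
\end{equation}
We linearize the right-hand side of (\ref{kin}) about $n_p$, and study the resulting equation $\partial_sD=\cL D$. Variations of $\hat q$ drop out, because they multiply brackets that vanish in equilibrium.

In a uniform plasma at rest, this equation holds for the distribution integrated over positions and directions. In a flowing plasma it involves the further approximation that elastic deflection out of the ray is ignored. Everything below concerns the equation $\partial_sD=\cL D$.

\subsection{Positivity of the collision kernel}

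Define
\begin{equation}
\sigma(x)=\frac{x}{\sinh(x/2\theta)},\qquad m=\frac{\sigma^2}4,\qquad
\mu=p^2m=p^4n_p(1+n_p),\qquad D=\mu h .
\end{equation}
A constant $h$ is a shift of the temperature. We write $\hat\mu=\mu/\int\mu\,dp$ for this thermal mode normalized to unit energy.

\subsubsection{Splitting and merging}

Let $\Omega(k,q)=\gamma(k,q)\,n_kn_q(1+n_{k+q})=\frac18G(y)\sigma(k)\sigma(q)\sigma(k+q)$. The radiative part of $\cL$ is
\begin{align}
\cL_{\rm rad}D={}&p\int_0^\infty dk\,\Omega(p,k)\left[(p+k)(h_{p+k}-h_p)-k(h_k-h_p)\right]\nonumber\\
&+p\int_0^{p/2}dk\,\Omega(k,p-k)\left[k(h_k-h_p)+(p-k)(h_{p-k}-h_p)\right].
\end{align}
The integrals are combined with a common lower cut-off on $k$, which is then removed. Collecting the coefficient of each difference gives a principal-value integral,
\begin{equation}
\cL_{\rm rad}D={\rm P}\!\!\int_0^\infty dk\,W(p,k)(h_k-h_p),
\end{equation}
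with $W=pk\,[\Omega(\min(p,k),|p-k|)-\Omega(p,k)]$. Explicitly,
\begin{equation}\label{W}
W(p,k)=\tfrac12\sqrt{\mu_p\mu_k}\,\Big[G(y_-)\,\sigma(|p-k|)-G(y_+)\,\sigma(p+k)\Big],
\end{equation}
where $y_-=y(\min(p,k),|p-k|)$ and $y_+=y(p,k)$. The negative term comes from the thermal partner removed in a merging. For $k<p$,
\begin{equation}\label{ydiff}
y_--y_+=\frac1{p-k}+\frac1{p+k}-\frac2p=\frac{2k^2}{p(p^2-k^2)}>0 .
\end{equation}
Since $G$ increases and $\sigma$ decreases, \emph{$W$ is symmetric and strictly positive}. The same argument applies to any positive nondecreasing $G$, including the Bethe--Heitler form $G\propto y^2$.

A similar difference of inverse hyperbolic sines is known for condensed Bose gases with a constant matrix element \cite{Esc,BL}. The QCD matrix element is singular and varies with momentum, and Eq.~(\ref{ydiff}) shows that it preserves the sign.

\subsubsection{Elastic scattering with recoil}

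The last line of (\ref{kin}) linearizes to $\kappa\cL_{\rm el}D$, where
\[
\cL_{\rm el}D=p\,\partial_p\left\{m\left[(ph)'-\frac1M\int m\,(kh)'\,dk\right]\right\},\qquad M=\int m\,dp .
\]
The integral term is the variation of $1/T_*$. Put $b=-pm'$, so that $\int b\,dp=M$. Using $p[m(ph)']'=(\mu h')'-bh$ and integrating by parts, we get
\begin{equation}\label{el}
\cL_{\rm el}D=(\mu h')'+\int dk\,\frac{b_pb_k}{M}(h_k-h_p).
\end{equation}
The recoil kernel is positive too, because
\begin{equation}\label{b}
0<\frac b\mu=\frac1p\left[\frac1\theta\coth\frac p{2\theta}-\frac2p\right]\le\frac C{1+p}.
\end{equation}
Thus $\cL$ describes a unit of energy which diffuses and jumps between gluon momenta, with detailed balance relative to $\mu$. The radiative jump rate from $p$ to $k$ is $r(p,k)=W(p,k)/\mu_p$.

\subsection{Bounds on the kernel}

We need four estimates. For each $P>1$ there is an $\varepsilon>0$ such that
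\begin{equation}\label{K1}
W(p,k)\ge\varepsilon\,p^{-1/2}\mu_k\qquad(p,k\le P).
\end{equation}
To see this, replace $G(y_-)$ by $G(y_+)\ge p^{-5/2}$ in (\ref{W}). On $[0,2P]$ we have $-\sigma'(x)\ge cx$, so $\sigma(|p-k|)-\sigma(p+k)\ge c\,pk$. Finally, $cp^2\le\mu_p\le\theta^2p^2$ for $p\le P$.

Next,
\begin{equation}\label{K2}
W(p,k)\le Cp^{-1/2}\mu_k/k\qquad(p\le\tfrac12,\ k\ge1).
\end{equation}
Here $y_\pm\le C/p$, $y_--y_+\le Cp^2$ and $\sigma(k-p)-\sigma(k+p)\le Cp\,\sigma(k)$. Hence the bracket in (\ref{W}) is at most $Cp^{-3/2}\sigma(k)$, which gives (\ref{K2}).

For $p,k\ge\frac12$ and $|p-k|\ge\frac14$, dropping the negative term gives
\begin{equation}\label{K3}
r(p,k)\le C\frac{k^2}{p^2}|p-k|\left[\min(p,k)^{-5/2}+|p-k|^{-5/2}\right]e^{-(k-p)_+/\theta}.
\end{equation}
Near the diagonal $y_-=|x|^{-1}(1+O(x^2))$, where $x=k-p$. Thus, uniformly in $p\ge\frac12$,
\begin{equation}\label{K4}
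r(p,p+x)=\theta\,|x|^{-5/2}(1+O(x))\qquad(|x|\le\tfrac14).
\end{equation}
By (\ref{K2}) and (\ref{K3}), the total rate of jumps longer than $\frac14$ is bounded uniformly in $p\ge1$.

\subsection{Infrared regulator and quenching weights}\label{sec:reg}

For small $\eta>0$ let $\cL^\eta D=\int dk\,W^\eta(p,k)(h_k-h_p)$, with
\begin{equation}
W^\eta=\left[W\one_{|p-k|>\eta}+\frac{3\kappa}{\eta^3}\sqrt{\mu_p\mu_k}\,\one_{|p-k|<\eta}\right]\one_{p,k>\eta}+\kappa\frac{b_pb_k}M .
\end{equation}
The short jumps reproduce the diffusion term of (\ref{el}). All total rates are now bounded, so $\cL^\eta$ is a bounded operator on $L^1(dp)$. The equation $\partial_sD^\eta=\cL^\eta D^\eta$ with initial value $D_0$ has a unique solution. It is nonnegative and has energy $E$ at all $s$.

The propagator is therefore a probability distribution for the momentum of the gluon that finally carries a given unit of energy. This quenching weight is normalized for every initial momentum and every $\eta$, without reweighting.

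The regulator is consistent in the following sense. Let $g$ be a $C^2$ function which vanishes for $p\le1$, with $|g|+|g'|+|g''|\le Cp^{-1-a}$. Then
\begin{equation}\label{cons}
\|\cL^\eta g-\cL g\|_{1}\to0\qquad(\eta\to0).
\end{equation}
For long jumps this follows from the bounded total rate. For short jumps, expand $g/\mu$ to second order and use (\ref{K4}). The odd singular term cancels, the remainder is bounded by $Cp^{-1-a}$, and dominated convergence applies.

By a \emph{solution} at opacity $s$ we mean any weak $L^1$ limit point of $D^\eta(\cdot,s)$ as $\eta\to0$. Existence is shown in Sec.~\ref{sec:main}. This definition includes every ordinary $L^1$ solution $D$ for which $\cL^\eta D\to\cL D$ in $L^1(dp\,ds)$. Indeed, the propagator is a contraction, so $\|D-D^\eta\|_1\le\int\|(\cL-\cL^\eta)D\|_1ds$.

\section{Hard gluons from the cascade}\label{sec:hard}

\subsection{The quenched power law}

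Without Bose factors and elastic scattering, $\cL$ reduces to the cascade operator of \cite{BIM},
\begin{equation}
\cL_0D=\frac1{\sqrt p}\int_0^1dz\,K(z)\left[\sqrt z\,D(p/z)-zD(p)\right].
\end{equation}
It acts on powers as
\begin{equation}\label{Phi}
\cL_0\,p^{-x-1/2}=-\Phi(x)\,p^{-x-1},\qquad \Phi(x)=\int_0^1dz\,zK(z)(1-z^x).
\end{equation}
Replacing the numerator of $K$ by 1 gives, for $x>0$,
\begin{equation}\label{Phibound}
\Phi(x)<2\sqrt\pi\,\Gamma(x+\tfrac12)/\Gamma(x)=O(\sqrt x).
\end{equation}
The solution of $\partial_sH=\cL_0H$ with initial value $p^{-1-a}$ is then
\begin{equation}\label{H}
H(p,s)=p^{-1-a}\,Q(s/\sqrt p),\qquad
Q(\tau)=\sum_{j=0}^\infty\frac{(-\tau)^j}{j!}\prod_{i=1}^j\Phi(a+\tfrac i2).
\end{equation}
The series is entire by (\ref{Phibound}), and the equation is checked term by term.

For large $\tau$ we borrow a standard tool from the theory of self-similar Markov processes \cite{BY,PS}. Let $\phi(x)=\int(1-e^{-xt})\nu(dt)$, with $\nu$ a nonzero positive measure on $t>0$ and $\int\min(1,t)\nu(dt)<\infty$. Then there is a random variable $Y>0$ whose moments $\Gamma_\phi(x)=\langle Y^{x-1}\rangle$ are finite for ${\rm Re}\,x>0$ and obey $\Gamma_\phi(x+1)=\phi(x)\Gamma_\phi(x)$.

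This applies to $\phi(x)=\Phi(x/2)$. Comparing Taylor coefficients gives
\[
Q(\tau)=\langle Y^{2a}e^{-\tau Y}\rangle/\Gamma_\phi(2a+1),
\]
so $Q$ is positive and decreasing. Its Mellin transform is
\begin{equation}\label{Mellin}
\int_0^\infty d\tau\,\tau^{x-1}Q(\tau)=\frac{\Gamma(x)\,\Gamma_\phi(2a+1-x)}{\Gamma_\phi(2a+1)},\qquad 0<{\rm Re}\,x<2a+1 .
\end{equation}

We continue this using $\Gamma_\phi(\xi)=\Gamma_\phi(\xi+1)/\Phi(\xi/2)$, whose numerator is bounded on vertical lines. The function $\Phi$ is analytic for ${\rm Re}\,x>-\frac12$. In the closed right half-plane ${\rm Re}\,\Phi>0$, except at the simple zero $x=0$. Near the imaginary axis ${\rm Re}\,\Phi\to\infty$ as $|{\rm Im}\,x|\to\infty$, by the Riemann--Lebesgue lemma and the divergence of $\int zK\,dz$. So a thin strip to the left of the axis contains no further zero.

Since $\Gamma(x)$ decays exponentially, the inversion contour can be moved across the single pole $x=2a+1$. For some $\delta>0$,
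\begin{equation}\label{Qas}
Q(\tau)=C_a\tau^{-2a-1}\left(1+O(\tau^{-\delta})\right),\qquad
C_a=\frac{2\,\Gamma(2a+1)}{\Phi'(0)\,\Gamma_\phi(2a+1)} .
\end{equation}
The same contour gives $|Q^{(j)}(\tau)|\le C(1+\tau)^{-2a-1-j}$ for $j=1,2$. Setting $x=1$ in (\ref{Mellin}) gives
\begin{equation}\label{Qint}
\int_0^\infty Q\,d\tau=1/\Phi(a).
\end{equation}
As a check, the simplified kernel gives $C_a=\Gamma(a+1)/\pi^{a+1}$, as does folding the exact solution of \cite{BIM} with the power law.

In terms of the weight
\begin{equation}
w(p,s)=p^{-1/2}(1+\sqrt p+s)^{-2a-1},
\end{equation}
these results imply, for $p\ge1$,
\begin{equation}\label{Hw}
cw\le H\le Cw,\qquad p|\partial_pH|+p^2|\partial_p^2H|+(1+s)|\partial_sH|\le Cw .
\end{equation}

\subsection{Thermal and elastic corrections}

Let $g_j=\chi p^{-j/2}H$ for $j=0,1$. We claim that
\begin{align}
\cL g_j&=\cL_0(p^{-j/2}H)+O(p^{-j/2-1}w)&&(p\ge4),\label{hard1}\\
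|\cL g_j|+|\partial_sg_j|&\le C_P\,w&&(p\le P),\label{hard2}
\end{align}
for any fixed $P$.

To prove (\ref{hard1}), linearize (\ref{kin}) directly with $\delta f=F=g_j/p^3$. The radiative terms fall into three groups. Those without a Bose factor give $\cL_0$. Those with $n_k$, $k<p/2$, are
\[
p\int_0^{p/2}dk\,n_k\left[\gamma(p,k)(F_{p+k}-F_p)+\gamma(k,p-k)(F_{p-k}-F_p)\right].
\]
Both kernels equal $p^2k^{-3/2}(1+O(k/p))$. By (\ref{Hw}) the bracket is $O(k^{1/2}p^{-3-j/2}w)$, so this group is $O(p^{-2-j/2}w)$.

Each remaining radiative term has a Bose factor with argument at least $p/2$. Their leading singularities at $k=0$ cancel between the two integrals, and $F_k=0$ for $k<1$. They are bounded by a power of $p$ times $e^{-p/2\theta}w(1,s)$. This is negligible, as $w(1,s)\le p^{a+1}w(p,s)$.

The diffusion term is $g_j''-[(\ln\mu)'g_j]'$, with $(\ln\mu)'=O(1)$ and $(\ln\mu)''=O(p^{-2})$. It is therefore $O(p^{-j/2-1}w)$. By (\ref{b}) the recoil loss is of the same order, while the recoil gain is again exponentially small. This proves (\ref{hard1}).

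For (\ref{hard2}), note that $w$ is comparable to $p^{-1/2}(1+s)^{-2a-1}$ when $p\le P$. If $p\le\frac12$, only gain terms occur. By (\ref{b}) and (\ref{K2}) they are at most
\[
Cp^{-1/2}\int_1^\infty w(k,s)\,\frac{dk}k\le Cp^{-1/2}(1+s)^{-2a-1}.
\]
If $\frac12\le p\le P$, the bound follows from (\ref{K2})--(\ref{K4}) and (\ref{Hw}). In particular, (\ref{K3}) gives $r(k,p)\le C/k$ at large $k$.

\subsection{Two comparison functions}

The function $g_1$ will control the error in the hard component. Since $Q$ decreases, $H(p/z,s)\ge z^{1+a}H(p,s)$, and so
\[
(\partial_s-\cL_0)(p^{-1/2}H)=\frac1p\int_0^1dz\,K\sqrt z\,(1-\sqrt z)H(p/z,s)
\ge\left[\Phi(a+1)-\Phi(a+\tfrac12)\right]\frac Hp .
\]
The coefficient is positive, and the error in (\ref{hard1}) is smaller by $p^{-1/2}$. Hence there is a $P_1$ such that
\begin{equation}\label{sup1}
(\partial_s-\cL)g_1\ge c\,w/p\qquad(p\ge P_1).
\end{equation}

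The error in the thermal component will be controlled by $g_2=\chi p^{3/2}\mu$. After enlarging $P_1$,
\begin{equation}\label{sup2}
-\cL g_2\ge c\,p\mu\quad(p\ge P_1),\qquad |\cL g_2|\le C_P\,p^{-1/2}\quad(p\le P).
\end{equation}
The second bound follows as (\ref{hard2}) did. For the first, evaluate $\cL g_2/\mu$ with $h=\chi p^{3/2}$. Short jumps, upward jumps and the elastic terms each contribute $O(\sqrt p)$, by (\ref{K4}), (\ref{K3}) and (\ref{b}).

Every long downward jump contributes a nonpositive amount, because $W>0$ and $h$ is nondecreasing. It suffices to keep $p/3\le k\le p/2$. There (\ref{W}) gives $r(p,k)\ge cp^{-3/2}$ at large $p$, and $h_p-h_k\ge cp^{3/2}$. These jumps contribute at most $-cp$, which dominates the other terms.

\section{Results}\label{sec:res}

\subsection{The spectrum at all momenta}\label{sec:main}

Define the thermalized energy as the energy missing from the hard component,
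\begin{equation}
E_{\rm th}(s)=E-A\int dp\,\chi H(p,s).
\end{equation}
By (\ref{Hw}), $E_{\rm th}(s)=E+O(s^{-2a})$ at large $s$.

\paragraph{Main result.}
\emph{Assume (\ref{bg}) and (\ref{ini}). Solutions exist, and there is a constant $C$, independent of $S$, such that every solution obeys}
\begin{equation}\label{main}
\boxed{\;\Big|D(p,s)-E_{\rm th}(s)\,\hat\mu-A\chi H\Big|
\le C\left[\frac{1+p^{3/2}}{1+s}\,\hat\mu+\frac{\chi H}{\sqrt p}\right]\;}
\end{equation}
\emph{for all $0\le s\le S$ and almost all $p>0$. Here $\hat\mu$ is taken at the current effective temperature $\theta(s)$.}

\medskip
The two components carry exactly the initial energy, so nothing is counted twice. A different choice of $\chi$ changes them only within the stated error. The proof has three steps.

\subsubsection{The residual}

Let $V=E_{\rm th}\hat\mu+Ag_0$ and $\rho=\cL V-\partial_sV$. Since $\cL\hat\mu=0$,
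\[
\rho=A(\cL-\partial_s)g_0-E_{\rm th}'\hat\mu-E_{\rm th}\,\partial_s\hat\mu .
\]
The first term is bounded by (\ref{hard1}) and (\ref{hard2}). Equation (\ref{Hw}) gives $|E'_{\rm th}|\le C/(1+s)$. Also $|\partial_\theta\ln\mu|\le C(1+p)$. Thus
\begin{equation}\label{res}
|\rho|\le C\zeta,\qquad \zeta=\frac w{1+p}+\frac{(1+p)\mu}{1+s}.
\end{equation}

\subsubsection{An upper barrier}

Choose $P\ge\max(P_1,4)$ so large that $J=[1/P,P]$ carries at least $\frac34$ of $\hat\mu$ for all allowed $\theta$. With $\varepsilon$ from (\ref{K1}), put $\beta=\varepsilon p^{-1/2}\one_{p\le P}$ and
\begin{equation}
\cG U=\partial_sU-\cL U+\beta\left(\int_JU\,dk-\int_{J^c}U\,dk\right).
\end{equation}
The last term will come from energy conservation, in the manner of Doeblin's argument for Markov chains \cite{MT}. For a constant $N\ge1$ consider
\begin{equation}
U=g_1+\frac{N\mu+g_2}{1+s}.
\end{equation}
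For $p>P$, Eqs.~(\ref{bg}), (\ref{sup1}) and (\ref{sup2}) give
\begin{equation}\label{out}
\cG U\ge\frac{c\,w}p+\frac{c\,p\mu}{1+s}-\frac{C\,p\,(N+p^{3/2})\mu}{(1+s)^2}.
\end{equation}
For $p\le P$ we use (\ref{hard2}), (\ref{sup2}) and $g_1\le C\chi p^{-1-a}/(1+s)$, with the result
\begin{equation}\label{in}
\cG U\ge\frac{p^{-1/2}}{1+s}\left[\frac{\varepsilon N}2\int\mu\,dk-C\right]-\frac{CN\mu}{(1+s)^2}.
\end{equation}
The constants here do not depend on $N$. Fix $N$ so that the square bracket is at least 1. The positive terms in (\ref{out}) and (\ref{in}) are then at least $c\zeta$.

For $s\ge s_1$, with $s_1$ large, the negative terms are at most half of the positive ones. In (\ref{in}) this is immediate. In (\ref{out}) the second term suffices unless $p^{3/2}\ge c'(1+s)$, for some $c'>0$. In that case $p$ is large and $w/p\ge cp^{-3a-3}$. The negative term is exponentially small in $p$, so the first term absorbs it.

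For $s\le s_1$ the negative terms are at most $\lambda_0U$ in magnitude, for some constant $\lambda_0$. For $p\le P$ this follows from the term $N\mu$ in $U$, and for $p>P$ from the power-law term $g_1$. Consequently
\begin{equation}\label{barrier}
\widetilde U=e^{\lambda_0\min(s,s_1)}\,U\qquad\mbox{satisfies}\qquad\cG\widetilde U\ge c\zeta
\end{equation}
for all $p$ and almost all $s$.

\subsubsection{Comparison}

Let $\psi=D^\eta-V$, so that $\int\psi\,dp=0$. In this step $o(1)$ denotes a function which tends to zero in $L^1(dp\,ds)$ as $\eta\to0$, at fixed $S$. By (\ref{cons}),
\[
\partial_s\psi=\cL^\eta\psi+\rho+o(1).
\]
Let $B^\eta$ be the operator with kernel $\beta(p)\one_{k\in J}\one_{p>\eta}\one_{|p-k|>\eta}$. For $\eta<1/P$, Eq.~(\ref{K1}) shows that $\cL^\eta-B^\eta$ still has a nonnegative off-diagonal kernel. The operator $B^\eta$ differs from $\beta\int_J$ by $O(\sqrt\eta)$ in norm. Using $\int_J\psi=-\int_{J^c}\psi$, we obtain
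\[
\partial_s\psi=(\cL^\eta-B^\eta)\psi-\beta\int_{J^c}\psi\,dk+\rho+o(1).
\]
Multiplying by the sign of $\psi$ gives
\begin{equation}
\partial_s|\psi|\le\cA^\eta|\psi|+|\rho|+o(1),\qquad
\cA^\eta=\cL^\eta-B^\eta+\beta\int_{J^c} .
\end{equation}
On the other hand, (\ref{cons}) gives $(\partial_s-\cA^\eta)\widetilde U=\cG\widetilde U+o(1)$.

By (\ref{ini}), (\ref{res}) and (\ref{barrier}), there is a $C_1$ independent of $S$ and $\eta$ such that $|\psi|\le C_1\widetilde U$ at $s=0$ and $|\rho|\le C_1\cG\widetilde U$ throughout. The excess $Z=(|\psi|-C_1\widetilde U)_+$ thus vanishes initially. Because $\cA^\eta$ has a nonnegative off-diagonal kernel,
\[
\partial_sZ\le\cA^\eta Z+o(1).
\]
Now $\cL^\eta$ conserves energy and $B^\eta Z\ge0$, so $\int\cA^\eta Z\,dp\le\|\beta\|_1\int Z\,dp$. Gronwall's inequality gives $\int Z\,dp\to0$ as $\eta\to0$, for every $s\le S$.

Hence $D^\eta$ is dominated by a fixed integrable function, up to a remainder that vanishes in $L^1$. By the Dunford--Pettis theorem it has weak limit points. Each of them satisfies $|D-V|\le C_1\widetilde U$, which is (\ref{main}). \hfill$\square$

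\subsection{How accurate is the sum of the two spectra?}

\subsubsection{A fixed path}

At the exit, $s=S$ and $\theta=\theta(S)$. The full spectrum is $p^3f=p^3n_p+D$, and its soft part is $\Sigma=p^3n_p+E_{\rm th}\hat\mu$. For large $S$,
\begin{equation}\label{add}
\mathop{\rm ess\,sup}_{p>0}\left|\frac{p^3f}{\Sigma+A\chi H}-1\right|\le\frac{C}{\sqrt{\ln S}} .
\end{equation}

To derive this from (\ref{main}), consider first the thermal error. For $p\le\sqrt S$ it is $O(S^{-1/4})$ relative to $E_{\rm th}\hat\mu$. For $p>\sqrt S$ it is exponentially small relative to $H\ge cp^{-4a-5/2}$.

The hard error is $O((\ln S)^{-1/2})$ relative to $H$ when $p\ge\theta\ln S$. For $1\le p\le\theta\ln S$ we have $\Sigma\ge1/S$ and $H\le CS^{-2a-1}$, so it is $O(S^{-2a})$ relative to $\Sigma$. This proves (\ref{add}).

The sum is thus asymptotically exact at every momentum, including the crossover. Once the radiated gluons are kept in $H$, there is no third component of comparable size.

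\subsubsection{Averaging over production points}

Consider a family of rays obeying (\ref{bg}) with common constants, the same $D_0$ and the same exit temperature. Let their opacities have density $\cP(S/\bar S)/\bar S$, with $\cP$ bounded, continuous at zero, and $\cP(0)>0$. For example, uniform production in a static disc of radius $R_A$ gives $\bar S=\bar\alpha\sqrt{\hat q}\,R_A$ and $\cP(l)=\frac2\pi\sqrt{1-l^2/4}$ for $l\le2$.

Because (\ref{main}) holds for short paths as well as long ones, it can be averaged. The factor $1/(1+S)$ averages to $O(\ln\bar S/\bar S)$. Dominated convergence and (\ref{Qint}) give, for $\sqrt p/\bar S\to0$,
\begin{equation}\label{surf}
\langle H\rangle=\frac{p^{-a-1/2}}{\bar S}\int_0^\infty d\tau\,\cP\!\left(\frac{\tau\sqrt p}{\bar S}\right)Q(\tau)
=\frac{\cP(0)}{\Phi(a)}\,\frac{p^{-a-1/2}}{\bar S}\,(1+o(1)).
\end{equation}
This is surface emission, familiar from \cite{EHSW}, here with exact energy conservation.

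For all $p\ge1$ and $\bar S\ge 1$ we also have
\[
c\,p^{-1-a}\min(1,\sqrt p/\bar S)\le\langle H\rangle\le Cp^{-a-1/2}/\bar S .
\]
The derivation of (\ref{add}) can then be repeated, splitting at $\sqrt{\bar S}$ and $\frac12\theta\ln\bar S$. Thus (\ref{add}) holds for the averaged spectra, with $S$ replaced by $\bar S$.

\subsection{From RHIC to LHC: position and shape of the crossover}

Define $p_\times$ as the point where $\Sigma=AH$, or its analogue for the averages. It is unique at large opacity. The soft part dominates on any fixed interval, and beyond a large fixed momentum $\partial_p\ln\Sigma\le-1/2\theta$ while $|\partial_p\ln H|\le C/p$.

With $x=p/\theta$ and $\int\mu\,dp=4\pi^4\theta^5/15$, at large $x$ and large opacity
\[
\Sigma=\theta^3x^3e^{-x}(1+\lambda x)(1+o(1)),\qquad \lambda=\frac{15E}{4\pi^4\theta^4}.
\]
Here $\lambda$ is the relative heating of the background by the minijets. Equating this to $AH$, with (\ref{Qas}) or (\ref{surf}), gives for $x_\times=p_\times/\theta$
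\begin{equation}\label{cross}
x_\times-\nu\ln x_\times-\ln(1+\lambda x_\times)=\Lambda+o(1),
\end{equation}
where
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{|l|c|c|}
\hline
 & $\nu$ & $\Lambda$\\ \hline
fixed path & $\dfrac72$ & $\ln\dfrac{\theta^{7/2}S^{2a+1}}{AC_a}$\\[2mm] \hline
average over paths & $a+\dfrac72$ & $\ln\dfrac{\theta^{a+7/2}\,\Phi(a)\,\bar S}{A\,\cP(0)}$\\[2mm] \hline
\end{tabular}
\end{center}
To leading order, $p_\times=(2a+1)\theta\ln S$ for a fixed path and $p_\times=\theta\ln\bar S$ for the average. Elastic scattering and the earlier temperature history do not enter (\ref{cross}).

At $p=p_\times+\theta\xi$ the hard component changes by a factor $1+o(1)$, and the soft one by $e^{-\xi}(1+o(1))$. With (\ref{add}), uniformly for bounded $\xi$,
\begin{equation}
\frac{p^3f}{AH}\longrightarrow1+e^{-\xi},
\end{equation}
and likewise for the averages. The soft share falls from 90\,\% to 10\,\% over an interval $\theta\ln81\approx4.4\,\theta$. Relative to $p_\times$ this width vanishes as $1/\ln S$, which accounts for the narrowness seen in \cite{EHNRR}.

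The thermal error in (\ref{main}) has the same $p^{3/2}$ dependence as the viscous correction for radiative energy loss \cite{DMT}. It reaches order one only at $p\sim S^{2/3}$, far above $p_\times$. The thermal form therefore remains accurate until the hard component takes over.

For an illustration, take the scaling $\hat q\propto(\sqrt{s_{NN}})^{0.574}$ used in \cite{EHNRR}. From 200 to 5500~GeV at fixed geometry, $\ln\bar S$ rises by only $0.287\ln27.5\approx0.95$. Stronger quenching alone then shifts $p_\times$ by an amount of order $\theta$. In contrast, $p_\times$ is proportional to $\theta$ up to logarithms, and $\theta=T\sqrt{(1+v_r)/(1-v_r)}$ along the flow. This suggests that flow is the main cause of the wider thermal region at the LHC. It is only an indication, since $A$ and $a$ also change with collision energy.

\subsection{Comparison with independent emission}

For the soft rate $k^{-3/2}$, independent emission gives the quenching weight \cite{BDMS}
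\[
P_s(\Delta)=s\,\Delta^{-3/2}e^{-\pi s^2/\Delta}.
\]
The corresponding quenching factor is $Q_{\rm ind}=\int d\Delta\,P_s(\Delta)(1+\Delta/p)^{-a-2}$. For a long path it falls as $(p/S^2)^{a+2}$, whereas (\ref{Qas}) gives $(p/S^2)^{a+1/2}$. Independent emission thus misses the leading hard contribution at the crossover.

For surface emission, $\int_0^\infty P_s\,ds=1/(2\pi\sqrt\Delta)$. Together with (\ref{Phibound}) and (\ref{Qint}) this gives
\begin{equation}
\frac{\int_0^\infty Q\,ds}{\int_0^\infty Q_{\rm ind}\,ds}>
\frac{\Gamma(a)\,\Gamma(a+2)}{\Gamma(a+\frac12)\,\Gamma(a+\frac32)}>1 ,
\end{equation}
where the last step uses the log-convexity of $\Gamma$. For $a=3$ the excess is more than 24\,\%. Its sign agrees with the deficit noted in \cite{EHNRR} when the summed spectra were compared with RHIC data.

\section{Discussion}\label{sec:disc}

We have derived the two-component spectrum from a single kinetic equation. The negative terms from merging and recoil combine with the gain terms into a positive kernel for the gluon energy distribution. This gives normalized quenching weights with detailed balance, and it makes a comparison principle available. The outcome is the bound (\ref{main}), the uniform additivity (\ref{add}) and the crossover law (\ref{cross}). They replace the estimate of independence in \cite{EHNRR} by a proof within this theory, and they need neither the separation scale of hybrid models nor a numerical solution.

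The proof is limited to gluons, which make up about 90\,\% of the LHC minijets in \cite{EHNRR}. Positivity uses the symmetry of the three-gluon kernel, and we do not claim it for quarks. Nor does it hold for the angle-resolved distribution, which has a negative diffusion wake \cite{MSS}.

The equation is linearized, so its physical use at the crossover requires $\lambda x_\times\ll1$. It does not describe the formation of the bulk itself. The background is taken in local equilibrium, and in a flowing plasma we neglect elastic deflection. The splitting rate assumes formation times short compared with the path. For surface emission this requires weak coupling.

We have not evaluated the constant in (\ref{main}), so we give no numerical error band at LHC opacities and no new numerical hadron spectra. Under the hadronization prescription of \cite{EHNRR}, a scale-independent fragmentation function would multiply the power law (\ref{surf}) by one of its moments and shift $\Lambda$ by a constant. Coalescence, which matters for baryons \cite{Zhao}, is outside our treatment. The natural next steps are to include quarks and to extend the comparison argument to the nonlinear equation.

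\end{document}
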